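# Lipschitz regularity for the orthotropic $q$-Laplacian in the Heisenberg group: a short proof by symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the gradient bound of Circelli, Citti and Clop for the orthotropic $q$-Laplace equation in $\mathbb H^n$, $q\ge2$. The symmetries of the equation provide solutions of its linearization. An explicit combination of them is a subsolution, and the maximum principle then bounds the vertical derivative pointwise. One test function and a De Giorgi iteration finish the proof. A short supplement covers the range $1<q<2$, which those authors left open.

## 1. Introduction

Write points of $\mathbb H^n$ as $z=(x,t)\in\mathbb R^{2n}\times\mathbb R$. For $1\le k\le n$, let $Je_k=e_{k+n}$ and $Je_{k+n}=-e_k$, and let $\xi^k$ be the orthogonal projection of $\xi\in\mathbb R^{2n}$ onto $\operatorname{span}(e_k,e_{k+n})$. The group law is $(x,t)(x',t')=(x+x',\,t+t'+\frac12Jx\cdot x')$. The left-invariant fields are
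$$T=\partial_t,\qquad X=(X_1,\dots,X_{2n})=\nabla_x+\tfrac12Jx\,T,\qquad [X_i,X_j]=J_{ji}T.$$
We write $\operatorname{div}\phi=\sum_iX_i\phi_i$. Carnot–Carathéodory balls are denoted by $B(z,r)$ and the distance by $d$. The *Euclidean* ball $\{|z|<R\}$ is denoted by $E_R$. The equation is
$$\operatorname{div}Df(Xu)=0,\qquad f(\xi)=\frac1q\sum_{k=1}^n|\xi^k|^q.\tag{1}$$

**Theorem.** *Let $1<q<\infty$ and let $u\in HW^{1,q}(\Omega)$ be a weak solution of (1). If $B(z,2r)\subset\Omega$, then*
$$\|Xu\|_{L^\infty(B(z,r))}+r\,\|Tu\|_{L^\infty(B(z,r))}\le C(n,q)\left(\frac1{|B(z,2r)|}\int_{B(z,2r)}|Xu|^q\right)^{1/q}.$$

### Previous results

The bound on $Xu$ for $q\ge2$ is the main theorem of Circelli, Citti and Clop [6]. Theirs is the only proof I know of for that whole range. A parabolic analogue for $2\le q\le4$ is in [5].

The proof in [6] adapts Zhong's method for the $q$-Laplacian [16]. It establishes three families of weighted Caccioppoli inequalities (horizontal, vertical and mixed) and interpolates between them. It then runs a Moser iteration on approximating Riemannian manifolds, followed by a second iteration to lower the exponent.

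For the Euclidean orthotropic equation, see [4, 7] when $q\ge2$, [9] when $q<2$, and [15] for general growth. The proofs in [4, 15] also use mixed Caccioppoli inequalities.

### What is new

* **The proof.** A maximum principle argument (Lemma 2) replaces the vertical and mixed Caccioppoli inequalities and the interpolation. For $q\ge2$, the a priori estimate then needs one integration by parts and one iteration (Lemma 3). Sections 2–5 give the complete proof in this range.
* **Two further conclusions.** The range $1<q<2$ is stated as open in [6]. The bound on $Tu$ is not in [6], and it makes $u$ locally Lipschitz in the Euclidean sense. To my knowledge both are new.

Several ingredients are familiar. Lemma 2 is an argument of Bernstein type. Right-invariant derivatives have been used for gradient bounds by Garofalo [10]; see also [2]. For the sub-Laplacian, inequality (7) below comes from Greenleaf's Bochner formula [13], and absorbing its last term by means of $(Tu)^2$ is standard [1]. The level-set iteration is De Giorgi's, and Proposition 4 uses the classical device of maximizing a weighted quantity.

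### Standard facts used

**(a)** The weak maximum principle for Euclidean elliptic operators with smooth coefficients and no zero-order term [11, Theorem 3.1].

**(b)** Classical Euclidean regularity [14, Chapter 4], [12]. Let $H$ be smooth, with Hessian between two positive multiples of the identity, and let $M(z)$ be a smooth invertible matrix on the whole space. If $U$ is bounded and open and $\psi\in W^{1,2}(U)$, then $\int_UH(M(z)\nabla u)$ has a minimizer in $\psi+W_0^{1,2}(U)$, which is smooth in $U$.

**(c)** The Sobolev inequality $\|g\|_{L^{2(n+1)/n}}\le C(n)\|Xg\|_{L^2}$ for compactly supported Lipschitz functions $g$ [8].

**(d)** Mollification on the group commutes with $X$. So if $Xg\in L^q_{\rm loc}$, the mollifications $g_j$ satisfy $Xg_j\to Xg$ in $L^q_{\rm loc}$.

**(e)** Lifting a circle and a segment gives $d(0,(x,t))\le|x|+2\sqrt{\pi|t|}$. Hence $\overline E_{r^2/25}\subset B(0,r)$ for $r\le1$.

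Unless stated otherwise, constants $c,C>0$ depend only on $n$ and $q$.

## 2. The regularized equation and its symmetries

Let $\lambda(s)$ be a smooth positive function of $s^2$ such that $s\lambda'(s)/\lambda(s)$ lies between $0$ and $q-2$. Let $0<\mu\le\inf\lambda$. We call such a pair $(\lambda,\mu)$ *admissible*. Put
$$F(\xi)=\sum_k\int_0^{|\xi^k|}s\lambda(s)\,ds,\qquad A(\xi)=DF(\xi)=\sum_k\lambda(|\xi^k|)\,\xi^k.$$
In Sections 2–4, $u$ is a smooth solution of the elliptic equation
$$\operatorname{div}A(Xu)+\mu T^2u=0.\tag{2}$$

This equation is invariant under $u\mapsto-u$, under left translations, and under rotations of each plane $x^k$. It also has two scalings.

* **Dilation.** The function $r^{-1}u(rx,r^2t)$ solves (2) with $\mu/r^2$ in place of $\mu$.
* **Normalization.** For $M>0$, the function $(u-\text{const})/M$ solves (2) for the admissible pair $\big(\lambda(M\,\cdot)/\lambda(M),\ \mu/\lambda(M)\big)$. The new $\lambda$ satisfies $\lambda(1)=1$, and $F(Xu)$ is only multiplied by a constant.

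Set
$$p=Xu,\qquad v=Tu,\qquad a=DA(p),\qquad\lambda_k=\lambda(|p^k|).$$
The matrix $a$ is symmetric and block diagonal. The eigenvalues of its $k$-th block lie between $\lambda_k$ and $(q-1)\lambda_k$. Define
$$Lg=\operatorname{div}(aXg)+\mu T^2g,\qquad\Gamma(g,\tilde g)=aXg\cdot X\tilde g+\mu\,Tg\,T\tilde g,\qquad\Gamma(g)=\Gamma(g,g).$$
Thus $L$ is the linearization of (2), and $L(g\tilde g)=gL\tilde g+\tilde gLg+2\Gamma(g,\tilde g)$. Finally, let
$$Q_k=\sum_{j\in\{k,k+n\}}aX_jp\cdot X_jp,\qquad Q=\sum_kQ_k.$$
The eigenvalue bounds, and the identity $v=X_kp_{k+n}-X_{k+n}p_k$ for each $k$, give
$$\lambda_k|Xp^k|^2\le CQ,\qquad v^2\operatorname{tr}a\le CQ.\tag{3}$$

Differentiating $u$ along left translations, rotations and dilations produces $v$ and the functions
$$h=p-vJx,\qquad\rho_k=Jx^k\cdot p-\tfrac12|x^k|^2v,\qquad Z=x\cdot p+2tv-u.$$
Indeed, $h=(\nabla_x-\frac12Jx\,T)u$ is the right-invariant gradient, and $\rho_k=Jx^k\cdot\nabla_xu$.

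**Lemma 1.** *For all $j$ and $k$,*
$$Lv=Lh_j=L\rho_k=0,\qquad LZ=2\mu Tv,\tag{4}$$
$$|p^k|^2=|h^k|^2+2v\rho_k,\tag{5}$$
$$Xh_j=X_jp-(Jx)_jXv,\tag{6}$$
$$\tfrac12L|p^k|^2\ge Q_k-2\,aJp^k\cdot Xv.\tag{7}$$

*Proof.* For (4), differentiate (2) along each one-parameter family of symmetries. The term $2\mu Tv$ comes from differentiating $\mu/r^2$ at $r=1$. Expanding $|p^k-vJx^k|^2$ gives (5). The commutation relation $X_ip_j-J_{ji}v=X_jp_i$ gives (6).

By (4) and (5),
$$\tfrac12L|p^k|^2=\Gamma(h_k)+\Gamma(h_{k+n})+2\Gamma(v,\rho_k).$$
At the origin, $Xh_j=X_jp$, $X\rho_k=-Jp^k$ and $T\rho_k=0$. This proves (7) at the origin, and hence everywhere by left translation. ∎

## 3. The vertical derivative

Let $\rho=\sum_k\rho_k$. Where $v$ is large, $-2\rho/v$ is close to $|x|^2$ and $Z/(2v)$ is close to $t$. We can therefore build a cutoff from the functions in (4), without estimating any derivative of $a$.

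**Lemma 2.** *If $R\le1$ and $|u|,|p|\le1$ on $\overline E_R$, then $(R^2-|z|^2)\,|v|\le C$ on $E_R$.*

*Proof.* Since $-u$ is also a solution, it suffices to work on $G=E_R\cap\{v>1\}$. For a constant $K=K(n,q)$ to be chosen, let
$$\Phi=R^2v+2\rho-\frac{Z^2}{4v}+K\,\frac{1+|p|^2}{v}.$$
The definitions of $\rho$ and $Z$ give
$$\big|\Phi-(R^2-|z|^2)v\big|\le C+2K\quad\text{on }\overline G.$$
On $\partial G$, either $|z|=R$ or $v=1$, so $\Phi\le C+2K$ there. By the maximum principle, the lemma follows once we show that $L\Phi\ge0$ in $G$.

Since $Lv=0$, the product rule gives, for every smooth $g$,
$$L(g^2/v)=2v\,\Gamma(g/v)+2(g/v)Lg.$$
Put $\tau=Z/v$ and $S=\Gamma(1/v)+\sum_j\Gamma(h_j/v)$, and note that $|\tau|\le4$. By (5), $|p|^2/v=|h|^2/v+2\rho$. Hence (4) yields
$$L\Phi=2KvS-\tfrac12v\,\Gamma(\tau)-\tau\,\mu Tv.\tag{8}$$
We show that the last two terms are bounded by $CvS$.

Identity (6) can be written as $X_jp=v\,\big(X(h_j/v)-p_jX(1/v)\big)$. Thus $Q\le Cv^2S$, and (3) gives
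$$\mu\le\operatorname{tr}a\le CS.$$
Equation (2) and the Cauchy–Schwarz inequality then give
$$|\mu Tv|=\Big|\sum_je_j\cdot aX_jp\Big|\le(\operatorname{tr}a)^{1/2}Q^{1/2}\le CvS.$$

Next, differentiate $\tau=x\cdot(h/v)-u/v+2t$. Since $X(2t)=Jx=(p-h)/v$, we obtain
$$X\tau=\sum_jx_jX(h_j/v)-uX(1/v),\qquad T\tau=\sum_jx_jT(h_j/v)-uT(1/v)+1.$$
Therefore $\Gamma(\tau)\le C(S+\mu)\le CS$.

Now (8) gives $L\Phi\ge(2K-C)vS$, with $C$ independent of $K$. Choose $K=C$. ∎

## 4. The horizontal gradient

**Lemma 3.** *Let $\lambda(1)=1$ and $0<R\le\ell\le\frac12$. Suppose that $|u|,|p|\le1$ on $\overline E_{2R}$ and that $|p^k(0)|^2\ge2\ell$ for some $k$. Then*
$$\big|E_R\cap\{|p^k|^2>\ell\}\big|\ge c(n,q,\ell)\,R^{9(n+1)}.$$

*Proof.* Constants in this proof may depend on $\ell$. Put
$$w=|p^k|^2,\qquad G_y=E_{R-y}\cap\{w>\ell+y\},\qquad m(y)=|G_y|.$$
Fix $y\ge0$ and $\sigma>0$ with $y+4\sigma\le R/2$. By Lemma 2 on $E_{2R}$,
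$$|v|\le C_0R^{-2}\le C_0\sigma^{-2}\quad\text{on }E_R.$$
Choose $\eta\in C_c^\infty(E_{R-y})$ with $0\le\eta\le1$, with $\eta=1$ on $E_{R-y-\sigma}$, and with $|\nabla\eta|^2+|\nabla^2\eta|\le C\sigma^{-2}$.

*Step 1: the energy estimate.* We claim that
$$\int_{\{w>\ell+y+3\sigma\}}\eta^2|Xw|^2\le C\sigma^{-7}m(y).\tag{9}$$
Let $q\ge2$. This is the only step that differs for $q<2$, and that case is treated in Section 6.

Since $\lambda$ is nondecreasing, $\mu\le1$ and $|a|\le C$ on $E_R$. The function
$$W=w+\sigma|p|^2+C_0^{-2}\sigma^5v^2$$
satisfies $w\le W\le w+2\sigma$. By (7), the equation $Lv=0$, and Young's inequality,
$$\tfrac12LW\ge\sigma Q-2\,aJ(p^k+\sigma p)\cdot Xv+C_0^{-2}\sigma^5\,aXv\cdot Xv\ge\sigma Q-C\sigma^{-5}.$$

Let $g=(W-\ell-y-2\sigma)_+$. Then $g\le1$, $g=0$ where $w\le\ell+y$, and $g\ge\sigma$ where $w>\ell+y+3\sigma$. Integrating by parts,
$$\int\eta^2g\,LW=-\int\eta^2\Gamma(g)-2\int\eta g\,\Gamma(g,\eta)\le\int g^2\Gamma(\eta)\le C\sigma^{-2}m(y).$$
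The last two displays give
$$\sigma^2\int_{\{w>\ell+y+3\sigma\}}\eta^2Q\le C\sigma^{-5}m(y).$$
Where $w>\ell$ we have $\lambda_k\ge\ell^{(q-2)/2}$, so $|Xw|^2\le4|Xp^k|^2\le CQ$ by (3). This proves (9).

*Step 2: iteration.* The function $\eta\,(w-\ell-y-3\sigma)_+$ is at least $\sigma$ on $G_{y+4\sigma}$. Applying the Sobolev inequality to it and using (9), we get
$$m(y)\ge c\,\sigma^9\,m(y+4\sigma)^\alpha,\qquad\alpha=\frac n{n+1}.$$
Apply this with $y=(1-2^{-j})R/2$ and $\sigma=2^{-j-4}R$, for $j=0,\dots,i-1$. Since $m$ is nonincreasing,
$$m(0)\ge m(R/2)^{\alpha^i}\prod_{j<i}\big(c\,2^{-9j}R^9\big)^{\alpha^j}.$$
We have $m(R/2)>0$, because $w$ is continuous and $w(0)>\ell+R/2$. Let $i\to\infty$, and use $\sum\alpha^j=n+1$ and $\sum j\alpha^j<\infty$. ∎

**Proposition 4.** *Let $u$ be a smooth solution of (2) near $\overline{B(z,r)}$, where $r\le1$ and $\mu\le r^2\inf\lambda$. Then*
$$F(Xu(z))\le\frac C{|B(z,r)|}\int_{B(z,r)}F(Xu),\qquad r\,|Tu(z)|\le C\sup_{B(z,r)}|Xu|.$$

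*Proof.* By translation and dilation, assume that $z=0$ and $r=1$. The second bound is Lemma 2 with $R=1/25$, after normalizing so that $u(0)=0$ and $\sup_{B(0,1)}|p|=1$. (If this supremum is zero, $u$ is constant.)

For the first bound, we may assume $p(0)\ne0$. Let $\gamma=18(n+1)$, and let $z_0$ maximize $(1-d(0,\cdot))^\gamma F(p)$ on $\overline{B(0,1)}$. Put $\delta=\frac12(1-d(0,z_0))>0$. Then
$$F(p(0))\le(2\delta)^\gamma F(p(z_0)),\qquad F(p)\le2^\gamma F(p(z_0))\ \text{ on }B(z_0,\delta).\tag{10}$$

Normalize so that $u(z_0)=0$, $\sup_{B(z_0,\delta)}|p|=1$ and $\lambda(1)=1$. Then $|u|\le1$ on $B(z_0,\delta)$. Since $s\lambda(s)$ lies between $s$ and $s^{q-1}$,
$$c|\xi|^{q+1}\le F(\xi)\le C|\xi|\qquad\text{for }|\xi|\le1.$$
The second inequality in (10) therefore gives $|p(z_0)|\ge c$. So $|p^k(z_0)|^2\ge2\ell$ for some $k$, with $\ell=\ell(n,q)\in(0,\frac1{50}]$.

By (e), Lemma 3 applies to the left translate $u(z_0\,\cdot)$ with $R=\ell\delta^2$. Together with $F(p(z_0))\le C$ and (10), it gives
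$$\int_{B(0,1)}F(p)\ge c\,\delta^\gamma\ge c\,F(p(0)).\qquad∎$$

## 5. Proof of the Theorem

By translation and dilation, assume that $z=0$ and $r=1$. Let $U=B(0,\frac32)$. For $0<\varepsilon<1$, the pair
$$\lambda^\varepsilon(s)=\Big(\frac{\varepsilon+s^2}{1+\varepsilon s^2}\Big)^{(q-2)/2},\qquad\mu^\varepsilon=\varepsilon\inf\lambda^\varepsilon\le\varepsilon$$
is admissible, and $\lambda^\varepsilon$ is bounded above and away from zero. The corresponding integrands $F^\varepsilon$ converge to $f$ locally uniformly as $\varepsilon\to0$. They satisfy $F^\varepsilon(\xi)\ge c|\xi|^\beta-C$, where $\beta=\min(q,2)$.

Choose $\psi_j$ smooth near $\overline U$ with $X\psi_j\to Xu$ in $L^q(U)$. Then choose $\varepsilon_j\to0$ so fast that the functionals
$$\mathcal E_j(g)=\int_U\Big(F^{\varepsilon_j}(Xg)+\tfrac12\mu^{\varepsilon_j}(Tg)^2\Big)$$
satisfy $\mathcal E_j(\psi_j)\to\int_Uf(Xu)$. Let $u_j$ minimize $\mathcal E_j$ in $\psi_j+W_0^{1,2}(U)$. By (b), $u_j$ is a smooth solution of (2), and by minimality
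$$\limsup_j\int_UF^{\varepsilon_j}(Xu_j)\le\int_Uf(Xu).\tag{11}$$

Thus $Xu_j$ is bounded in $L^\beta(U)$. Proposition 4 applies on balls of radius $r$ as soon as $\varepsilon_j\le r^2$, so $Xu_j$ is also locally uniformly bounded in $U$. In particular, $F^{\varepsilon_j}(Xu_j)-f(Xu_j)\to0$ locally uniformly. Using balls of radius $\frac18$, first with centres in $B(0,\frac54)$ and then with centres in $B(0,1)$, we obtain
$$\limsup_j\ \sup_{B(0,1)}\big(|Xu_j|+|Tu_j|\big)\le C\,\|Xu\|_{L^q(U)}.\tag{12}$$

It remains to identify the limit. Extend $\varphi_j=u_j-\psi_j$ by zero outside $U$. The identity $\int|\varphi_j|^\beta=-\int x_1X_1|\varphi_j|^\beta$ gives $\|\varphi_j\|_{L^\beta}\le C\|X\varphi_j\|_{L^\beta}$. So, along a subsequence, $\varphi_j\rightharpoonup\varphi$ and $X\varphi_j\rightharpoonup X\varphi$ in $L^\beta$, and both limits vanish outside $U$.

Apply weak lower semicontinuity on compact subsets of $U$, and let these exhaust $U$. By (11),
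$$\int_Uf(Xu+X\varphi)\le\int_Uf(Xu).$$
Hence $X\varphi\in L^q$. Since $\varphi$ has compact support in $\Omega$, (d) allows it as a test function in (1), so $\int_UDf(Xu)\cdot X\varphi=0$. Strict convexity of $f$ now forces $X\varphi=0$.

Therefore $Xu_j\rightharpoonup Xu$ in $L^\beta(U)$. Since $T=[X_1,X_{n+1}]$, also $Tu_j\to Tu$ in distributions. The Theorem follows from (12). ∎

## 6. Supplement: the range $1<q<2$

Only (9) remains to be proved in this range, and we keep the notation of Lemma 3. Now $a\ge cI$, $|A(p)|\le C$ and $\mu\le1$ on $E_R$, but $a$ has no uniform upper bound. As in the Euclidean singular case [9, 3], a further integration by parts replaces $a$ by $A(p)$.

Let $b=aJp^k=\lambda_kJp^k=J(A(p))^k$, so that $|b|\le1$. On $G_y$, the $k$-th block of $a$ is bounded above and below. Hence
$$|\operatorname{div}b|+|\operatorname{div}p^k|\le CQ_k^{1/2}\quad\text{on }G_y.\tag{13}$$
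The commutation relation $X_ip_j=X_jp_i+J_{ji}v$ gives
$$\tfrac12\,aXw=\sum_{j\in\{k,k+n\}}p_j\,X_j\big(A(p)\big)-vb.\tag{14}$$

Let $g=(w-\ell-y)_+$ and $\mathcal I=\int\eta^2\big(gQ_k+\frac12\Gamma(g)\big)$. Multiplying (7) by $\eta^2g$ and integrating gives
$$\mathcal I\le2\int\eta^2g\,b\cdot Xv-\frac12\int g\,\Gamma(w,\eta^2).$$
Insert (14), and integrate by parts to remove the derivatives from $v$ and $A(p)$:
$$\mathcal I\le\int\Big[-2v\operatorname{div}(\eta^2g\,b)+\sum_iA_i(p)\operatorname{div}\big(g\,X_i(\eta^2)\,p^k\big)+gv\,b\cdot X(\eta^2)-\frac\mu2\,g\,Tg\,T(\eta^2)\Big].$$

The integrand vanishes almost everywhere outside $G_y$. On $G_y$, use (13), $g\le1$, $|v|\le C_0\sigma^{-2}$ and $|Xg|+\mu|Tg|\le C\,\Gamma(g)^{1/2}$. These bound the integrand by
$$C\sigma^{-2}\eta\,\big(gQ_k+\Gamma(g)\big)^{1/2}+C\sigma^{-3}.$$
Young's inequality gives $\mathcal I\le C\sigma^{-4}m(y)$. Since $|Xg|^2\le C\,\Gamma(g)$, this implies (9). ∎
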